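\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\bigl\langle #1 \bigr\rangle}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\qc}{q_{\operatorname{corr}}}
\newcommand{\Qc}{Q_{\operatorname{corr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
    \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of robust one-bit recovery with partial circulant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{5pt}

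\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of Dirksen and Mendelson: sparse vectors can be recovered from a nearly optimal number of dithered one-bit samples of a random convolution, in spite of analog noise and adversarial bit flips. The quantizer is handled by one truncation and a count of sign patterns, and the circulant matrix by one bilinear estimate, which is proved from scratch. The argument also removes one of the two poly-logarithmic factors from the statement.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{one-bit compressed sensing} one tries to reconstruct a sparse vector $x\in\R^n$ when each linear measurement has been reduced to a single bit. Dirksen and Mendelson \cite{DiM18} showed that this can be done at a nearly optimal rate when the measurements are samples of a random convolution, even if errors occur both before and after quantization. Our purpose is to prove their theorem by elementary means.

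Let us describe their model. The vector $\xi\in\R^n$ has independent, centred coordinates of variance one that are $L$-subgaussian, meaning that $\|\xi_i\|_{L_p}\le L\sqrt p\,\|\xi_i\|_{L_2}$ for all $p\ge2$. The circulant matrix $\Gamma_\xi$ acts by circular convolution, $\Gamma_\xi x=\xi*x$. Given $m\le n$, independent $\{0,1\}$-valued selectors $\delta_i$ of mean $m/n$ determine the set $I=\{i:\delta_i=1\}$, and the measurement matrix $A$ consists of the rows of $\Gamma_\xi$ indexed by $I$. Row $i$ comes with a noise variable $\nu_i$, which is a copy of a random variable $\nu$, and with a threshold $\tau_i$, which is uniform on $[-\lambda,\lambda]$. All of these random variables are independent. The bits generated by $x$ are
\[
q(x)=\bigl(\sign((\Gamma_\xi x)_i+\nu_i+\tau_i)\bigr)_{i\in I}.
\]
An adversary, who sees everything, replaces $q(x)$ by some $\qc\in\{-1,1\}^I$ that differs from it in at most $\beta m$ places, where $0<\beta<1$. Writing $\Sigma_{s,n}$ for the set of $s$-sparse vectors of Euclidean norm at most one, the estimator is any solution $x^\#$ of
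\begin{equation}\label{eq:program}
\max_{z\in\Sigma_{s,n}}\ \frac1m\inr{\qc,Az}-\frac1{2\lambda}\frac{\|\Gamma_\xi z\|_2^2}{n}.
\end{equation}

The following is \cite[Theorem 1.1]{DiM18}. So that the logarithmic factors do not degenerate, we assume throughout that $n\ge6$ and read $\log(s)$ as $\log 2$ when $s=1$.

\begin{Theorem}\label{thm:main}
Given $L\ge1$, there are $c_1,\dots,c_4>0$, depending on $L$ alone, with the following property. Put $\gamma_1=\log(s)\log(n)$ and let $1\le\gamma_2\le\log(n)\log\log(n)$. Let $0<\rho<1$, let $\nu$ be $L$-subgaussian\footnote{The moment condition may be imposed either on $\nu$ or on $\nu-\E\nu$. The proof covers both.} with $|\E\nu|\le c_1\rho$, and write $\sigma=\max\{\|\nu-\E\nu\|_{L_2},1\}$. Suppose that
\[
\lambda\ge c_2\gamma_1\sigma\log(e\gamma_1^2\sigma/\rho),\qquad
\beta\sqrt{\log(e/\beta)}\le\frac{c_3}{\gamma_1\gamma_2}\cdot\frac\rho\lambda,\qquad
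m\ge c_4\gamma_1^2\gamma_2^2\frac{\lambda^2s\log(en/s)}{\rho^2}.
\]
Then there is an event of probability at least $1-(s/n)^2$ on which $\|x^\#-x\|_2\le\rho$ for all $x\in\Sigma_{s,n}$, all admissible corruptions $\qc$ of $q(x)$, and all solutions $x^\#$ of \eqref{eq:program}.
\end{Theorem}

In \cite{DiM18} the claim is made for some $\gamma_1\le\log(s)\log(n)$ and some $\gamma_2\le\log(n)\log\log(n)$. Here one may take $\gamma_2=1$. We obtain Theorem~\ref{thm:main} by substituting its parameters into an error bound that has one term for each source of error.

\begin{Theorem}\label{thm:error}
Given $L\ge1$, there is $c_0=c_0(L)\ge2$ with the following property. Put
\[
r=2s,\qquad \gamma=c_0\log(r)\log(n),\qquad d=r\log(en/r),
\]
and suppose that $n\ge\gamma^4r$, $m\ge d$ and $\lambda\ge2\gamma$. Let $\nu$ be integrable and set
\[
\theta=|\E\nu|+\E(|\nu|-\lambda/2)_+ .
\]
Then with probability at least $1-n^{-2}$, for all $x$, $\qc$ and $x^\#$ as in Theorem~\ref{thm:main},
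\begin{equation}\label{eq:error}
\|x^\#-x\|_2\le8\theta+8\lambda\gamma\beta+84\lambda\gamma\sqrt{d/m}.
\end{equation}
\end{Theorem}

Related results concern different settings: \cite{DiM21} requires independent rows, \cite{DJR17} treats Gaussian generators and small sparsity, and \cite{XuJ18} uses a uniform quantizer of unbounded range. The only proof of Theorem~\ref{thm:main} that we know of is the original one. We keep its outline, which is to study the excess functional for a fixed matrix and then to check that $\Gamma_\xi$ has the properties that were used. Both steps become much shorter.

\noindent{\bf\underline{The quantizer.}} In \cite{DiM18} the discontinuity of the sign is overcome with a very fine net and a stability lemma for sign vectors. The corrupted bits call for the study of a selector process, and the bias for a decomposition according to the number of saturated measurements. These arguments draw on a `growth property' of the $k$ largest coordinates of $\Gamma_\xi v$ for all $k\ge r$. We use only $k=r$, and truncate $\Gamma_\xi v$ at height $\gamma$. The corruptions and the bias are then bounded by H\"older's inequality. Moreover, the identity that underlies dithering shows that a truncated vector is a multiple of an average of sign vectors. The fluctuations therefore reduce to a maximum over pairs of sign patterns, and these can be counted.

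\noindent{\bf\underline{The circulant matrix.}} In \cite{DiM18} the fact that $\Gamma_\xi$ is an isomorphism on sparse vectors is derived from \cite{MRW16} and the Hanson--Wright inequality. The growth property needs a further chaining argument and a comparison between norms of subgaussian and Gaussian vectors. We replace all of this by one estimate on the form $\inr{\xi*v,\eta*w}$ for fixed $\eta$, proved by a finite chaining argument. Taking $\eta$ to be a point mass bounds the large coordinates. Taking $\xi$ and $\eta$ to be two halves of the generator gives the isomorphism.

\begin{framed}
The proof relies on four textbook facts, listed as $(F1)$--$(F4)$ below. It uses no result from \cite{DiM18} or \cite{MRW16}, no restricted isometry theorem and no bound on chaos processes.
\end{framed}

Several of the ingredients have a history. Counting sign patterns is the method of Vapnik and Chervonenkis, and it appears in one-bit sensing in \cite{JLBB13,BiL15,Spe16,AhV17,ABC26}, among others. The nets in Lemma~\ref{lem:nets} come from Maurey's empirical method (see \cite{Car85}), as used by Rudelson and Vershynin \cite{RuV08}. Decoupling followed by conditional chaining is the strategy of Krahmer, Mendelson and Rauhut \cite{KMR14}, and Section~\ref{sec:circulant} is a stripped-down version of it. Zhang, Gan, Ling and Sun \cite{ZGLS17} bound a form in two sparse vectors for a related class of matrices by viewing it, as we do, as a linear process in the generator. Finally, our two conditions on the matrix are a single-scale variant of the `strong regularity' of Dirksen, Mendelson and Stollenwerk \cite{DMS22}. The estimates on $\Gamma_\xi$ are thus not new. What we add is their short joint proof, and the truncation argument showing that they suffice.

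Section~\ref{sec:recovery} treats the recovery method for a fixed matrix, and Section~\ref{sec:circulant} treats $\Gamma_\xi$. The two theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:extensions} records two extensions.

\subsection{Notation and standard facts}

Coordinates are indexed by $\Z_n$, the standard basis is $(e_i)_{i\in\Z_n}$, and $\one=(1,\dots,1)$. Convolution is given by $(u*v)_j=\sum_ku_{j-k}v_k$. We write $\|w\|_{[r]}$ for the Euclidean norm of the $r$ coordinates of $w$ that are largest in absolute value, so that $\|w\|_{[r]}=\sup_{u\in\Sigma_{r,n}}|\inr{w,u}|$. Scalar functions act on vectors coordinatewise. We put $\sign(0)=1$; the opposite convention is handled symmetrically. The letters $c,C$ stand for positive absolute constants, not necessarily the same at each occurrence.

Let $\mathcal X_L$ be the class of random vectors $\xi\in\R^n$ with independent, centred coordinates such that $\|\xi_i\|_{L_p}\le L\sqrt p$ for all $p\ge2$. This class contains our generator, and it is closed under replacing a fixed set of coordinates by zeros. The following facts can be found in \cite[Sections 2.2, 2.5--2.8 and 8.3]{Ver18}.

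\begin{itemize}
\item[$(F1)$] \emph{Hoeffding's inequality.} An average of $M$ independent random variables with values in $[-b,b]$ differs from its mean by more than $t$ with probability at most $2\exp(-Mt^2/(2b^2))$.
\item[$(F2)$] \emph{Subgaussian sums.} If $\xi\in\mathcal X_L$, $a\in\R^n$ and $p\ge2$, then $\|\inr{\xi,a}\|_{L_p}\le CL\sqrt p\,\|a\|_2$. Using this with the exponent $p+\log|F|$, and bounding a maximum by a sum, one has for every finite $F\subset\R^n$
\begin{equation}\label{eq:max}
\Bigl\|\max_{a\in F}|\inr{\xi,a}|\Bigr\|_{L_p}\le CL\sqrt{p+\log|F|}\ \max_{a\in F}\|a\|_2 .
\end{equation}
\item[$(F3)$] \emph{Bernstein's inequality.} If the coordinates of $\xi\in\mathcal X_L$ have variance one, then $\bP\bigl(\bigl|\|\xi\|_2^2-n\bigr|>n/4\bigr)\le2\exp(-cn/L^4)$.
\item[$(F4)$] \emph{The Sauer--Shelah lemma.} Let $1\le k\le n$. If $\mathcal F\subset\{-1,1\}^n$ does not realize all $2^{k+1}$ patterns on any set of $k+1$ coordinates, then $|\mathcal F|\le(en/k)^k$.
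\end{itemize}

\section{Analysis of the estimator}\label{sec:recovery}

In this section $\Gamma_\xi$ is replaced, both in the measurements and in \eqref{eq:program}, by a deterministic matrix $\Gamma\in\R^{n\times n}$. Let $r=2s<n$ and $\gamma\ge1$, and let $d$ and $\theta$ be as in Theorem~\ref{thm:error}. We assume that every $v\in\Sigma_{r,n}$ satisfies:
\begin{itemize}
\item[$(P1)$] \emph{Few large coordinates:} $\|\Gamma v\|_{[r]}\le\gamma\sqrt r$.
\item[$(P2)$] \emph{Isomorphism:} $\frac n2\|v\|_2^2\le\|\Gamma v\|_2^2\le2n\|v\|_2^2$.
\end{itemize}

\begin{Theorem}\label{thm:fixed}
If $(P1)$ and $(P2)$ hold, $d\le m\le n$ and $\lambda\ge2\gamma$, then with probability at least $1-e^{-2d}$ the bound \eqref{eq:error} holds simultaneously for all $x\in\Sigma_{s,n}$, all admissible $\qc$ and all solutions $x^\#$.
\end{Theorem}

For $a>0$ let $T_a(y)=\max\{-a,\min\{y,a\}\}$ be the truncation of $y\in\R$ at height $a$. Direct integration gives
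\begin{equation}\label{eq:dither}
T_a(y)=\frac12\int_{-a}^a\sign(y+t)\,dt .
\end{equation}
We use this identity twice. With $a=\lambda$ it gives the mean of a bit, as in \cite{DiM18,DiM21}. With $a=\gamma$ it turns test vectors into sign vectors.

Truncation at height $\gamma$ changes little. Indeed, if $w\in\Gamma(\Sigma_{r,n})$, then by $(P1)$ the $r$-th largest of the numbers $|w_i|$ is at most $\gamma$. Hence $w-T_\gamma(w)$ is supported on the $r$ largest coordinates of $w$, where it is dominated by $|w|$, and
\begin{equation}\label{eq:spikes}
\|w-T_\gamma(w)\|_2\le\gamma\sqrt r,\qquad \|w-T_\gamma(w)\|_1\le\gamma r .
\end{equation}

\subsection{Decomposition of the error}

Extend $q(x)$ and $\qc$ by zeros to vectors $Q(x),\Qc\in\R^n$, and define a deterministic vector $\mu(x)$ as well:
\[
Q_i(x)=\delta_i\sign((\Gamma x)_i+\nu_i+\tau_i),\qquad \mu_i(x)=\E\,T_\lambda((\Gamma x)_i+\nu).
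\]
By \eqref{eq:dither}, the mean of $Q(x)$ is $\bar Q(x)=\frac m{\lambda n}\mu(x)$.

Let $h=x^\#-x$, which we may assume is nonzero. The objective in \eqref{eq:program} is at least as large at $x^\#$ as at $x$. After expanding the square, this reads
\[
\frac{\|\Gamma h\|_2^2}{2n}\le\frac\lambda m\inr{\Qc,\Gamma h}-\frac1n\inr{\Gamma x,\Gamma h}.
\]
Since $h$ is $r$-sparse, the left side is at least $\|h\|_2^2/4$ by $(P2)$. Divide by $\|h\|_2$ and put $w=\Gamma h/\|h\|_2\in\Gamma(\Sigma_{r,n})$. Then
\begin{align}
\frac{\|h\|_2}4
&\le\frac\lambda m\inr{\Qc-\bar Q(x),w}+\frac1n\inr{\mu(x)-\Gamma x,w}\nonumber\\
&=\frac\lambda m\inr{\Qc-Q(x),T_\gamma(w)}+\frac\lambda m\inr{\Qc-\bar Q(x),w-T_\gamma(w)}\nonumber\\
&\qquad+\frac1n\inr{\mu(x)-\Gamma x,w}+\frac\lambda m\inr{Q(x)-\bar Q(x),T_\gamma(w)}\nonumber\\
&=:(1)+(2)+(3)+(4).\label{eq:decomp}
\end{align}

\subsection{The three deterministic estimates}

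The adversary flips at most $\beta m$ bits, so $\|\Qc-Q(x)\|_1\le2\beta m$. Also $\|\Qc-\bar Q(x)\|_\infty\le2$. By H\"older's inequality and \eqref{eq:spikes},
\begin{equation}\label{eq:12}
(1)\le2\lambda\gamma\beta,\qquad (2)\le2\lambda\gamma r/m .
\end{equation}
Next, since $\lambda\ge2\gamma$, every $y\in\R$ satisfies
\[
|T_\lambda(y+\nu)-(y+\nu)|=(|y+\nu|-\lambda)_+\le(|y|-\gamma)_++(|\nu|-\lambda/2)_+ .
\]
Taking expectations gives $|\E T_\lambda(y+\nu)-y|\le|y-T_\gamma(y)|+\theta$. Apply this to the coordinates of $\Gamma x$. By \eqref{eq:spikes} we get $\|\mu(x)-\Gamma x\|_2\le\gamma\sqrt r+\theta\sqrt n$, and since $\|w\|_2\le\sqrt{2n}$,
\begin{equation}\label{eq:3}
(3)\le2\theta+2\gamma\sqrt{r/n}.
\end{equation}

\subsection{The random term}

For $b\in\R^n$ consider the set of sign patterns
\[
\mathcal S(b)=\{\sign(\Gamma v+tb):\ v\in\Sigma_{r,n},\ t\in\R\}\subset\{-1,1\}^n .
\]
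By \eqref{eq:dither}, $T_\gamma(w)/\gamma$ is an average of elements of $\mathcal S(\one)$. Therefore\footnote{The sets $\{Z>t\}$ are projections of Borel sets, so $Z$ is measurable once the probability space is completed. The same applies to the other suprema in this section.}
\begin{framed}
\begin{equation}\label{eq:4}
(4)\le\frac{\lambda\gamma}m\,Z,\qquad\text{where}\quad Z=\sup_{x\in\Sigma_{s,n}}\ \max_{y\in\mathcal S(\one)}\inr{Q(x)-\bar Q(x),y}.
\end{equation}
\end{framed}

\begin{Lemma}\label{lem:count}
For every $b\in\R^n$, $|\mathcal S(b)|\le e^{3d}$.
\end{Lemma}

\begin{proof}
The vectors $\Gamma v+tb$ lie in a union of $\binom nr$ subspaces of dimension at most $r+1$. Let $E$ be one of them and let $J$ be a set of $r+2$ coordinates. Some nonzero $a$ supported in $J$ is orthogonal to $E$, and we may assume that $a$ has a negative coordinate. No $u\in E$ satisfies $\sign(u)=\sign(a)$ on $J$, since that would force $\inr{a,u}>0$. By $(F4)$,
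\[
|\mathcal S(b)|\le\binom nr\Bigl(\frac{en}{r+1}\Bigr)^{r+1}\le\Bigl(\frac{en}r\Bigr)^{3r}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:Z}
If $m\ge d$, then $\bP(Z>18\sqrt{md})\le e^{-2d}$.
\end{Lemma}

\begin{proof}
Let $u=\frac12\sqrt{d/m}\le\frac12$. Let $Q'$ be an independent copy of the process $Q$, and let $(\eps_i)$ be independent symmetric signs, independent of both. The processes $Q_i-Q_i'$, $i\in\Z_n$, are independent and symmetric. So by Jensen's inequality and then Cauchy--Schwarz,
\[
\E e^{uZ}\le\E\sup_{x,y}\exp\Bigl(u\sum_i\eps_i(Q_i(x)-Q'_i(x))y_i\Bigr)\le\E\sup_{x,y}\exp\Bigl(2u\sum_i\eps_iQ_i(x)y_i\Bigr).
\]
Condition on the selectors, the noise and the thresholds, and put $b=(\nu_i+\tau_i)_i$. Each $Q(x)$ is the restriction to $I$ of an element of $\mathcal S(b)$. By Lemma~\ref{lem:count} there are at most $e^{6d}$ distinct vectors $(Q_i(x)y_i)_i$, and each has entries $\pm1$ on $I$ and zeros elsewhere. Bounding the supremum by the sum over these vectors,
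\[
\E e^{uZ}\le e^{6d}\,\E(\cosh2u)^{|I|}=e^{6d}\Bigl(1+\frac mn(\cosh2u-1)\Bigr)^n\le e^{6d+4mu^2}=e^{7d},
\]
because $\cosh t\le1+t^2$ for $|t|\le1$. Since $u\cdot18\sqrt{md}=9d$, Markov's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Work on the event $Z\le18\sqrt{md}$, which does not depend on $x$, $\qc$ or $x^\#$. Both $r/m$ and $\sqrt{r/n}$ are at most $\sqrt{d/m}$, and $\lambda\ge2$. Inserting \eqref{eq:12}, \eqref{eq:3} and \eqref{eq:4} in \eqref{eq:decomp},
\[
\frac{\|h\|_2}4\le2\theta+2\lambda\gamma\beta+(2+1+18)\lambda\gamma\sqrt{d/m}.\qedhere
\]
\end{proof}

\section{Two properties of $\Gamma_\xi$}\label{sec:circulant}

It remains to check that the circulant matrix meets the hypotheses of Theorem~\ref{thm:fixed}.

\begin{Theorem}\label{thm:circulant}
There is $c_0=c_0(L)\ge2$ such that if $r\ge2$, $\gamma=c_0\log(r)\log(n)$ and $n\ge\gamma^4r$, then $\Gamma_\xi$ satisfies $(P1)$ and $(P2)$ with probability at least $1-3n^{-3}$.
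\end{Theorem}

Throughout this section $2\le r\le n$ and $p=3\log n$. For $\xi,\eta\in\R^n$ put
\[
B(\xi,\eta)=\sup_{v,w\in\Sigma_{r,n}}\bigl|\inr{\xi*v,\eta*w}\bigr|,\qquad R(\eta)=\sup_{w\in\Sigma_{r,n}}\|\eta*w\|_2 .
\]
Both properties will follow from the next estimate.

\begin{Theorem}\label{thm:bilinear}
Let $K=CL\log(r)\log(n)$, where $C$ is a sufficiently large absolute constant. For every $\xi\in\mathcal X_L$ and every fixed $\eta\in\R^n$,
\[
\|B(\xi,\eta)\|_{L_p}\le K\sqrt r\,R(\eta).
\]
\end{Theorem}

\subsection{Proof of Theorem~\ref{thm:bilinear}}

Let $\hat v_k=\sum_\ell v_\ell e^{-2\pi\mathrm{i}k\ell/n}$ and $\tn{v}=\max_k|\hat v_k|$. By Parseval's identity and the triangle inequality, $\|v\|_2\le\tn v\le\|v\|_1$.

\begin{Lemma}\label{lem:nets}
There are sets $N_j\subset\Sigma_{r,n}$, $j\ge0$, with $N_0=\{0\}$ and $\log|N_j|\le C4^j\log^2n$, such that for every $v\in\Sigma_{r,n}$ some $v^{j}\in N_j$ satisfies $\tn{v-v^{j}}\le2^{-j}\sqrt r$.
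\end{Lemma}

\begin{proof}
Any $v\in\Sigma_{r,n}$ has $\|v\|_1\le\sqrt r$. This settles the case $j=0$, and it shows that $v=\E Y$ for a random vector $Y$ with values in $\{\pm\sqrt re_i:i\in\Z_n\}$. Let $\bar Y$ be the average of $M=\lceil32\cdot4^j\log(5n)\rceil$ independent copies of $Y$. The real and imaginary parts of each $\hat Y_k$ lie in $[-\sqrt r,\sqrt r]$. Applying $(F1)$ to these $2n$ variables with $t=2^{-j-2}\sqrt r$,
\[
\bP\bigl(\tn{\bar Y-v}>2^{-j-1}\sqrt r\bigr)\le4n\exp(-M4^{-j}/32)<1 .
\]
There are at most $(2n)^M$ possible averages, so $\Sigma_{r,n}$ is covered by that many $\tn\cdot$-balls of radius $2^{-j-1}\sqrt r$. Form $N_j$ by choosing a point of $\Sigma_{r,n}$ from each ball that contains one.
\end{proof}

Write $\inr{\xi*v,\eta*w}=\inr{\xi,a(v,w)}$, where $a(v,w)=\Gamma_v^{\,T}(\eta*w)$ is bilinear in $(v,w)$. The Fourier coefficients of $a(v,w)$ have moduli $|\hat v_k||\hat\eta_k||\hat w_k|$, so Parseval's identity gives
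\begin{equation}\label{eq:parseval}
\|a(v,w)\|_2\le\min\bigl\{\tn v\,\|\eta*w\|_2,\ \tn w\,\|\eta*v\|_2\bigr\}.
\end{equation}
Fix approximations $v^j\in N_j$ for every $v\in\Sigma_{r,n}$. Let $J$ be the least integer with $2^J\ge8\sqrt r$, so that $J\le C\log r$. For $v,w\in\Sigma_{r,n}$, telescoping gives
\begin{equation}\label{eq:telescope}
a(v,w)=\sum_{j=1}^J\Bigl[a(v^j-v^{j-1},w^j)+a(v^{j-1},w^j-w^{j-1})\Bigr]+a(v-v^J,w)+a(v^J,w-w^J).
\end{equation}

Let $F_j$ be the set of values taken by the $j$-th bracket as $v$ and $w$ vary. This set does not depend on $\xi$, and $|F_j|\le|N_j|^2|N_{j-1}|^2$. Since $\tn{v^j-v^{j-1}}\le3\cdot2^{-j}\sqrt r$, and likewise for $w$, \eqref{eq:parseval} shows that the elements of $F_j$ have Euclidean norm at most $6\cdot2^{-j}\sqrt rR(\eta)$. Hence, by \eqref{eq:max},
\begin{equation}\label{eq:level}
\Bigl\|\max_{a\in F_j}|\inr{\xi,a}|\Bigr\|_{L_p}\le CL\cdot2^j\log(n)\cdot2^{-j}\sqrt rR(\eta)=CL\log(n)\sqrt r\,R(\eta).
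\end{equation}

The vectors $v-v^J$ and $w-w^J$ are $2r$-sparse and have Euclidean norm at most $1/8$. Each is therefore a sum of two elements of $\frac18\Sigma_{r,n}$. So each of the last two terms in \eqref{eq:telescope} contributes at most $B(\xi,\eta)/4$ to $|\inr{\xi,a(v,w)}|$, and
\[
B(\xi,\eta)\le\sum_{j=1}^J\max_{a\in F_j}|\inr{\xi,a}|+\frac12B(\xi,\eta).
\]
As $B(\xi,\eta)$ is finite, the last term can be moved to the left. Summing \eqref{eq:level} over $j\le J$ proves Theorem~\ref{thm:bilinear}.\qed

\subsection{Proof of $(P1)$ and $(P2)$}

First take $\eta=e_0$, the unit for convolution. Then $R(e_0)=1$ and $B(\xi,e_0)=\sup_{v\in\Sigma_{r,n}}\|\xi*v\|_{[r]}$. Moreover, $\|u\|_2\le\sqrt{n/r}\,\|u\|_{[r]}$ for all $u\in\R^n$. Thus Theorem~\ref{thm:bilinear} shows that every $\xi\in\mathcal X_L$ satisfies
\begin{equation}\label{eq:first}
\Bigl\|\sup_{v\in\Sigma_{r,n}}\|\xi*v\|_{[r]}\Bigr\|_{L_p}\le K\sqrt r,\qquad\|R(\xi)\|_{L_p}\le K\sqrt n .
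\end{equation}

Next, let $S$ be a uniformly random subset of $\Z_n$, independent of $\xi$, and let $\xi_S$ be $\xi$ with the coordinates outside $S$ set to zero. We have $\xi*v=\sum_i\xi_i\,(e_i*v)$, and each translate $e_i*v$ has the same norm as $v$. Hence
\[
\|\xi*v\|_2^2-\|\xi\|_2^2\|v\|_2^2=\sum_{i\ne j}\xi_i\xi_j\inr{e_i*v,e_j*v}=4\,\E_S\inr{\xi_S*v,\xi_{S^c}*v}.
\]
Let $\Delta$ be the supremum over $v\in\Sigma_{r,n}$ of the absolute value of the left side. For a fixed $S$, the vectors $\xi_S$ and $\xi_{S^c}$ are independent and belong to $\mathcal X_L$. Apply Theorem~\ref{thm:bilinear} conditionally on $\xi_{S^c}$, and then \eqref{eq:first}:
\begin{equation}\label{eq:second}
\|\Delta\|_{L_p}\le4\max_S\|B(\xi_S,\xi_{S^c})\|_{L_p}\le4K\sqrt r\,\max_S\|R(\xi_{S^c})\|_{L_p}\le4K^2\sqrt{rn}.
\end{equation}

Choose $c_0$ so that $\gamma\ge7K$. By Markov's inequality, a random variable exceeds $e$ times its $L_p$ norm with probability at most $e^{-p}=n^{-3}$. So by \eqref{eq:first}, $(P1)$ fails with probability at most $n^{-3}$. By \eqref{eq:second} and the assumption $n\ge\gamma^4r$, with probability at least $1-n^{-3}$,
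\[
\Delta\le4eK^2\sqrt{rn}\le\tfrac14\gamma^2\sqrt{rn}\le n/4 .
\]
Finally, $n\ge\gamma\ge c_0\log(2)\log(n)$. If $c_0$ is large enough in terms of $L$, then $(F3)$ gives $\bigl|\|\xi\|_2^2-n\bigr|\le n/4$ with probability at least $1-n^{-3}$. On the last two events, $\bigl|\|\xi*v\|_2^2-n\bigr|\le n/2$ for every $r$-sparse unit vector $v$, which implies $(P2)$. This proves Theorem~\ref{thm:circulant}.\qed

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Condition on a realization of $\xi$ for which $(P1)$ and $(P2)$ hold, and apply Theorem~\ref{thm:fixed}. The function $t\log(en/t)$ increases on $[2,n]$, so $d\ge2\log n$. By Theorem~\ref{thm:circulant}, the total probability of failure is at most $3n^{-3}+n^{-4}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $n^{-2}\le(s/n)^2$, it suffices to verify the hypotheses of Theorem~\ref{thm:error} and to show that each term in \eqref{eq:error} is at most $\rho/3$. Note that $\gamma_1,\gamma_2\ge1$ and $\gamma\le2c_0\gamma_1$. Take
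\[
c_1=1/48,\qquad c_2\ge4c_0,\qquad c_3=1/(48c_0),\qquad c_4=8(252c_0)^2 .
\]
Then $\lambda\ge2\gamma$ and $8\lambda\gamma\beta\le\rho/3$. Also,
\[
n\ge m\ge(252\lambda\gamma/\rho)^2\,r\log(en/s),
\]
which gives $n\ge\gamma^4r$, $m\ge d$ and $84\lambda\gamma\sqrt{d/m}\le\rho/3$.

It remains to bound $\theta$. As $|\E\nu|\le1$, the subgaussian assumption gives $\|\nu\|_{L_t}\le2L\sigma\sqrt t$ for $t\ge2$. Let $t=1+2\log(96L\sigma/\rho)$. Since $\lambda\ge c_2\sigma\log(e\sigma/\rho)$, we have $\lambda\ge4eL\sigma\sqrt t$ once $c_2$ is large enough in terms of $L$. Therefore
\[
\E(|\nu|-\lambda/2)_+\le(2/\lambda)^{t-1}\E|\nu|^t\le2L\sigma\sqrt t\,e^{1-t}\le2L\sigma e^{(1-t)/2}=\rho/48 ,
\]
and $8\theta\le\rho/3$.
\end{proof}

\section{Extensions}\label{sec:extensions}

Two of the variants pointed out in \cite{DiM18} can be read off from the proof.

\subsection{Higher confidence}
Let $\zeta\ge2$. Use $p=(\zeta+1)\log n$ in Section~\ref{sec:circulant}, and replace $18$ by $16+2\zeta$ in Lemma~\ref{lem:Z}. Each of the four exceptional events then has probability at most $n^{-\zeta-1}$. So Theorems~\ref{thm:main} and~\ref{thm:error} hold with probability at least $1-n^{-\zeta}$, with constants that also depend on $\zeta$.

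\subsection{Noise with heavy tails}
The noise enters Theorem~\ref{thm:error} only through $\theta$. For instance, if $\nu$ is centred and has a finite variance, then $\theta\le\E\nu^2/(2\lambda)$, because $(y-a)_+\le y^2/(4a)$ for $a>0$.

\end{document}
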